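\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\teps}{\tilde\varepsilon}
\newcommand{\lam}{\lambda}

\title{A short proof of the blow-up of ground states for a Schr\"odinger system with attractive and repulsive interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study ground states of a planar two-component Bose--Einstein condensate in which each species attracts itself and repels the other. Guo, Zeng and Zhou described how these states blow up when both attraction strengths increase to the critical value $a^*$. We give a short, self-contained proof of their theorems. Because the coupling is repulsive, each component is a subsolution of a scalar equation, and this determines its profile and its decay however different the two blow-up rates may be. When the two traps coincide, the proof also gives the exact order of the blow-up rate and of the distance between the peaks.
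\end{abstract}

\section{Introduction}

This paper deals with the system
\begin{equation}\label{sys}
\begin{cases}
-\Delta u_1+V_1u_1=\mu_1u_1+a_1u_1^3-\beta u_2^2u_1&\text{in }\R^2,\\
-\Delta u_2+V_2u_2=\mu_2u_2+a_2u_2^3-\beta u_1^2u_2&\text{in }\R^2,
\end{cases}
\end{equation}
which describes a mixture of two condensates held in traps $V_1$ and $V_2$. The number $a_i\ge0$ measures the attraction inside the $i$-th species, and the fixed number $\beta>0$ measures the repulsion between the species. The case $\beta<0$ is treated in \cite{GZZ2}. Our aim is to simplify the analysis of the case $\beta>0$ carried out by Guo, Zeng and Zhou \cite{GZZ}.

Write $a=(a_1,a_2)$. Integrals without a domain are over $\R^2$. By a ground state we mean a minimizer of
\begin{equation}\label{min}
e_a:=\inf\Big\{E_1(u_1)+E_2(u_2)+\beta\int u_1^2u_2^2:\ u_i\in H^1(\R^2),\ \int V_iu_i^2<\infty,\ \|u_i\|_2=1\Big\},
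\end{equation}
where
\[
E_i(u):=\int\Big(|\nabla u|^2+V_iu^2-\frac{a_i}2u^4\Big).
\]
A minimizer solves \eqref{sys} with Lagrange multipliers $\mu_1,\mu_2$. Taking absolute values does not raise the energy, so we consider nonnegative minimizers only.

We shall use the following classical facts \cite{GNN,K,W}; see also \cite{F}. The equation $-\Delta Q+Q=Q^3$ has exactly one positive radial solution $Q\in H^1(\R^2)$. Put $a^*:=\|Q\|_2^2$ and $q:=Q/\|Q\|_2$. Then $q'(r)<0$ for $r>0$, and
\begin{equation}\label{q}
-\Delta q+q=a^*q^3,\qquad \int q^2=\int|\nabla q|^2=\frac{a^*}2\int q^4=1,\qquad q+|\nabla q|\le Ce^{-|x|}.
\end{equation}
The sharp Gagliardo--Nirenberg inequality is
\begin{equation}\label{GN}
a^*\int u^4\le2\int|\nabla u|^2\int u^2,\qquad u\in H^1(\R^2).
\end{equation}
Among nonnegative $u$ with $\|u\|_2=1$, equality holds exactly for the functions
\[
q_{\sigma,y}(x):=\sigma^{-1}q\big((x-y)/\sigma\big),\qquad \sigma>0,\ y\in\R^2 .
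\]

The first theorem, from \cite{Bao,GZZ}, shows that $a^*$ is the threshold for existence.

\begin{thm}\label{thm1}
Let $V_i\in L^\infty_{\rm loc}(\R^2)$, $\operatorname{ess\,inf}V_i=0$ and $V_i(x)\to\infty$ as $|x|\to\infty$, for $i=1,2$.
\begin{enumerate}
\item[\rm(i)] If $0\le a_1,a_2<a^*$, then \eqref{min} has a minimizer and $e_a>0$.
\item[\rm(ii)] If $a_1>a^*$ or $a_2>a^*$, then $e_a=-\infty$. If $a_1=a_2=a^*$, then $e_a=0$. In neither case is there a minimizer.
\end{enumerate}
Moreover, $e_a\to0$ as $a\nearrow(a^*,a^*)$.
\end{thm}

The main results concern the potentials
\begin{equation}\label{V}
V_i(x)=|x-x_i|^{p_i},\qquad p_i>0 .
\end{equation}
For these we let $a\nearrow(a^*,a^*)$ along an arbitrary sequence, and $(u_1,u_2)$ denotes any nonnegative minimizer for the parameter $a$. Assertions are meant for $a$ close enough to $(a^*,a^*)$. Constants $c,C>0$ do not depend on $a$, and $f\sim g$ means $cg\le f\le Cg$. Set
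\[
d_i:=a^*-a_i,\qquad \eps_i:=d_i^{\frac1{p_i+2}},\qquad \teps_i:=\Big(\int u_i^4\Big)^{-\frac12},
\]
\[
\lam_i:=\Big(\frac{p_i}2\int|x|^{p_i}Q^2\Big)^{\frac1{p_i+2}},\qquad \lam_*:=\sqrt{a^*/2}.
\]
For traps with different centers we prove the following form of \cite[Theorem 1.2]{GZZ}.

\begin{thm}\label{thm2}
Assume \eqref{V} with $x_1\ne x_2$, and let $\eps_1\ge\eps_2$. Fix $\delta\in(0,2\lam_1)$ and put
\[
\mathbf L:=\limsup\ \eps_2^{-p_2}\,e^{-\delta|x_1-x_2|/\eps_1}\in[0,\infty].
\]
Then each $u_i$ has exactly one local maximum point $z_i$, and $z_i\to x_i$. Moreover:
\begin{enumerate}
\item[\rm(i)] For $i=1$ we have
\begin{equation}\label{sharp}
\eps_iu_i(z_i+\eps_ix)\to\lam_iq(\lam_ix)\ \text{ in }H^1(\R^2),\qquad \frac{|z_i-x_i|}{\eps_i}\to0 .
\end{equation}
\item[\rm(ii)] If $\mathbf L<\infty$, then \eqref{sharp} holds for $i=2$ as well.
\item[\rm(iii)] For every value of $\mathbf L$, including $\infty$, and for $i=1,2$,
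\begin{equation}\label{soft}
\teps_i\to0,\qquad \teps_iu_i(z_i+\teps_ix)\to\lam_*q(\lam_*x)\ \text{ in }H^1(\R^2).
\end{equation}
\end{enumerate}
\end{thm}

In \cite{GZZ}, $\delta$ is a decay constant for the one-component problems, and the value chosen there is $\min\{\lam_1,\lam_2\}$. The appendix shows that any such decay constant lies in our range. The dilation in the limit of $u_2$ is identified in \cite{GZZ} only when $\mathbf L=0$; here it is explicit in all cases.

When the traps coincide, the two peaks approach the same point but stay apart on their own scale. The next result contains \cite[Theorem 1.3]{GZZ}.

\begin{thm}\label{thm3}
Let $V_1=V_2=|x-x_0|^p$ with $p>0$, and suppose $d_1\sim d_2$. Then each $u_i$ has exactly one local maximum point $z_i$, we have $z_i\to x_0$, and \eqref{soft} holds. Moreover, for $i=1,2$,
\begin{equation}\label{sep}
\frac{|z_1-z_2|}{\teps_i}\to\infty,\qquad \limsup\frac{|z_i-x_0|}{\teps_i|\ln\teps_i|}<\infty .
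\end{equation}
More precisely, with $\Lambda:=\ln(1/d_1)$ and $\sigma:=(d_1\Lambda^{-p})^{\frac1{p+2}}$,
\begin{equation}\label{rates}
\teps_1\sim\teps_2\sim\sigma,\qquad |z_1-z_2|\sim\sigma\Lambda,\qquad e_a\sim(\sigma\Lambda)^p .
\end{equation}
\end{thm}

\begin{rem}
The blow-up rate for coinciding traps is left undetermined in \cite[Remark 1.1]{GZZ} and in \cite{N}. Formula \eqref{rates} gives its order, which we have not found in the literature. We do not compute the leading constants.
\end{rem}

The proof in \cite{GZZ} starts from the one-component theory. It derives two-sided $L^4$ bounds in each regime, runs a blow-up analysis based on De Giorgi--Nash--Moser estimates, and uses gradient bounds on two scales to show that the maximum points are unique. Nguyen \cite{N} returned to the case $x_1\neq x_2$ in a many-body setting, using the one-component decay estimate of \cite{GZZ} and assuming comparable scales for the convergence of states.

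We reverse the order of the argument. We first rescale each component by its own $L^4$ norm and discard the trap and the coupling, which both have a good sign. One lemma then gives the profile and the exponential decay in all regimes. Uniqueness of the maximum points comes from writing \emph{both} equations on the scale of one component; the ratio $\tau$ of the two scales then enters only through the bounded quantity $(\tau+\tau^3)e^{-\tau}$. The rates come last, from a comparison with the functions $q_{\sigma,y}$. No result on the trapped one-component problem is assumed.

Several ingredients are borrowed. The cut-off trial functions of Section 2 and the energy comparison behind Lemma \ref{rate} go back to Guo and Seiringer \cite{GS}, and logarithmically displaced trial functions are used in \cite{GZZ}. Splitting off the Gagliardo--Nirenberg deficit, and obtaining uniform bounds from a resolvent before proving decay, are in the spirit of Lewin, Nam and Rougerie \cite{LNR}. The elementary inequality in Step 1 of Lemma \ref{profile} is familiar from compactness proofs for \eqref{GN}; see for example \cite{YT}. Passing from $C^2$ convergence to a unique peak is the method of Ni and Takagi \cite{NT}, also followed in \cite{GZZ}. Besides \eqref{q} and \eqref{GN}, we use only Sobolev embeddings, maximum principles and interior estimates for the Laplacian \cite{GT}.

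Section 2 proves Theorem \ref{thm1}. Section 3 contains the estimates shared by the two blow-up theorems, which are then proved in Sections 4 and 5. The appendix concerns the constant $\delta$.

\section{Existence of Minimizers}

For $\|u\|_2=1$, inequality \eqref{GN} gives
\begin{equation}\label{split}
E_i(u)=D(u)+\frac{a^*-a_i}2\int u^4+\int V_iu^2,\qquad D(u):=\int|\nabla u|^2-\frac{a^*}2\int u^4\ge0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $a_1,a_2<a^*$. By \eqref{split}, the quantities $\int u_i^4$, $\int|\nabla u_i|^2$ and $\int V_iu_i^2$ are bounded along a minimizing sequence. Since $V_i\to\infty$, Rellich's theorem gives a subsequence converging in $L^2\cap L^4$. Its limit is a minimizer by lower semicontinuity, and has positive energy by \eqref{split}.

Given $\eta>0$, choose Lebesgue points $y_i$ of $V_i$ with $V_i(y_i)<\eta$ and $y_1\ne y_2$. Take $\chi_1,\chi_2\in C_c^\infty(\R^2)$ with disjoint supports and $\chi_i=1$ near $y_i$. Let $\phi_{i,\sigma}$ be $\chi_iq_{\sigma,y_i}$ normalized in $L^2$. These trial functions have no interaction energy. By the decay in \eqref{q}, as $\sigma\to0$,
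\[
D(\phi_{i,\sigma})\to0,\qquad \sigma^2\int\phi_{i,\sigma}^4\to\frac2{a^*},\qquad \int V_i\phi_{i,\sigma}^2\to V_i(y_i).
\]
If $a_i>a^*$, then $E_i(\phi_{i,\sigma})\to-\infty$. Keeping the other trial function fixed, we get $e_a=-\infty$.

Next fix $\sigma$ so small that $(\phi_{1,\sigma},\phi_{2,\sigma})$ has energy less than $3\eta$ at $a=(a^*,a^*)$. This remains true for nearby $a$, while $e_a\ge0$ for $a_1,a_2\le a^*$. Hence $e_{(a^*,a^*)}=0$ and $e_a\to0$. A nonnegative minimizer at $(a^*,a^*)$ would satisfy $D(u_1)=D(u_2)=\int u_1^2u_2^2=0$. This is impossible, because every $q_{\sigma,y}$ is positive everywhere.
\end{proof}

\section{Mass Concentration: Estimates Common to Both Cases}

From now on \eqref{V} is in force, and $\{i,j\}=\{1,2\}$. In this section $x_1$ and $x_2$ may coincide, and no relation between $d_1$ and $d_2$ is assumed.

\subsection{Energy estimates and rescaling}

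Put $\ell_i:=\teps_i/\lam_*$, so that $\frac{a^*}2\int u_i^4=\ell_i^{-2}$. By \eqref{split},
\begin{equation}\label{sum}
e_a=\sum_{i=1}^2\Big(D(u_i)+\frac{d_i}{a^*\ell_i^2}+\int V_iu_i^2\Big)+\beta\int u_1^2u_2^2 .
\end{equation}
Every term is nonnegative, so every term tends to zero by Theorem \ref{thm1}. In particular, for each $r>0$,
\[
1-o(1)\le\int_{B_r(x_i)}u_i^2\le\sqrt\pi\,r\,\teps_i^{-1},
\]
and therefore $\ell_i\to0$. Testing \eqref{sys} with $u_i$ gives $\mu_i=E_i(u_i)+\beta\int u_1^2u_2^2-a_i/(a^*\ell_i^2)$. Hence
\[
m_i:=-\ell_i^2\mu_i\to1 .
\]

For an upper bound on $e_a$ we use the pair $(q_{\sigma,y_1},q_{\sigma,y_2})$. Both functions have $D=0$. Their product is at most $C\sigma^{-2}e^{-|y_1-y_2|/\sigma}$ and has integral at most $1$. Thus, for all $\sigma,y_1,y_2$,
\begin{equation}\label{trial}
e_a\le C\sum_{i=1}^2\Big(\frac{d_i}{\sigma^2}+(|y_i-x_i|+\sigma)^{p_i}\Big)+\frac C{\sigma^2}\,e^{-|y_1-y_2|/\sigma}.
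\end{equation}

For $m>0$, let
\begin{equation}\label{G}
G_m(x)=\frac1{2\pi}\int_0^\infty e^{-\sqrt m\,|x|\cosh t}\,dt
\end{equation}
be the kernel of $(-\Delta+m)^{-1}$ on $\R^2$. Its symbol is $(|\xi|^2+m)^{-1}$, so $G_m\in L^2$ and $G_m$ depends continuously on $m$ in $L^2$. For $f\in L^2$, the function $G_m*f\in H^2$ is continuous, vanishes at infinity, and is bounded by $\|G_m\|_2\|f\|_2$. If $u\in H^1$ and $(-\Delta+m)u\le f$, then $u\le G_m*f$, as one sees by testing with $(u-G_m*f)_+$.

Since the potentials are locally H\"older continuous, $u_i$ is of class $C^2$, and $u_i>0$ by the strong maximum principle. From $(-\Delta-\mu_i)u_i\le a_iu_i^3$ and $\mu_i<0$ we see that $u_i$ vanishes at infinity. Let $z_i$ be any global maximum point of $u_i$, and define
\[
w_i(y):=\ell_iu_i(z_i+\ell_iy),\qquad W_i(y):=\ell_i^2\,(V_i+\beta u_j^2)(z_i+\ell_iy)\ge0 .
\]
Then
\begin{gather}
-\Delta w_i+(m_i+W_i)w_i=a_iw_i^3,\label{eqw}\\
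\int w_i^2=1,\qquad \int w_i^4=\frac2{a^*},\qquad \int|\nabla w_i|^2=1+\ell_i^2D(u_i)\to1 .\label{norms}
\end{gather}

\subsection{The limit profile}

In the next lemma, nothing about $W_i$ is used except its sign.

\begin{lem}\label{profile}
We have $w_i\to q$ in $H^1(\R^2)$; equivalently, \eqref{soft} holds. For each $\theta\in(0,1)$,
\begin{equation}\label{decay}
w_i(y)\le C_\theta\,e^{-\theta|y|}\quad\text{in }\R^2 .
\end{equation}
Finally,
\begin{equation}\label{lower}
\frac{d_i}{a^*\ell_i^2}+c\,(|z_i-x_i|+\ell_i)^{p_i}\le E_i(u_i)\le e_a ,
\end{equation}
and in particular $z_i\to x_i$.
\end{lem}

\begin{proof}
Dropping $W_i$ from \eqref{eqw}, we obtain
\begin{equation}\label{sub}
(-\Delta+m_i)w_i\le a_iw_i^3,\qquad\text{hence}\qquad w_i\le a_iG_{m_i}*w_i^3 .
\end{equation}

\emph{Step 1: Convergence.} From any subsequence extract a further one with $w_i\rightharpoonup w$ in $H^1$ and $w_i^3\rightharpoonup w^3$ in $L^2$. Since $w_i$ is largest at the origin, \eqref{norms} and \eqref{sub} give
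\[
\sqrt{2/a^*}\le w_i(0)\le a_i\int G_{m_i}w_i^3\to a^*\int G_1w^3 .
\]
So $w\ne0$, and both $A:=\int|\nabla w|^2$ and $B:=\int w^2$ lie in $(0,1]$. Test the first inequality in \eqref{sub} with $w$, pass to the limit, and apply \eqref{GN}:
\[
A+B\le a^*\int w^4\le2AB .
\]
Thus $A(1-B)+B(1-A)\le0$, which forces $A=B=1$. Therefore $w_i\to w$ strongly in $H^1$, and $w$ gives equality in \eqref{GN}. It follows that $w=q(\cdot-y_0)$ for some $y_0$.

Now $w_i^3\to w^3$ in $L^2$, and $a^*G_1*w^3=w$ by \eqref{q}. So \eqref{sub} yields
\begin{equation}\label{unif}
w_i\le q(\cdot-y_0)+o(1)\quad\text{uniformly in }\R^2 .
\end{equation}
Consequently $q(0)=\|w\|_\infty\le\liminf w_i(0)\le q(y_0)$, and $y_0=0$. The limit does not depend on the subsequence, so $w_i\to q$, and \eqref{unif} holds with $y_0=0$, along the whole sequence.

\emph{Step 2: Decay.} By \eqref{unif} there is a fixed $R$ such that $m_i-a_iw_i^2\ge\theta^2$ for $|y|\ge R$. In this region
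\[
(-\Delta+\theta^2)w_i\le0\le(-\Delta+\theta^2)e^{-\theta|y|}.
\]
The functions $w_i$ are uniformly bounded by \eqref{unif}, and each vanishes at infinity. The maximum principle gives \eqref{decay}.

\emph{Step 3: Location.} Write $z_i-x_i=|z_i-x_i|\nu$ with $|\nu|=1$. On the half-plane $\{y\cdot\nu\ge1\}$ we have $|z_i-x_i+\ell_iy|\ge|z_i-x_i|+\ell_i$. By Step 1, the integral of $w_i^2$ over this half-plane is at least $c$. Hence $\int V_iu_i^2\ge c(|z_i-x_i|+\ell_i)^{p_i}$, and \eqref{lower} follows from \eqref{split} and \eqref{sum}.
\end{proof}

\subsection{Uniqueness of the maximum points}

\begin{lem}\label{unique}
If $|z_1-z_2|/\ell_i\to\infty$, then $w_i\to q$ in $C^2_{\rm loc}(\R^2)$, and $z_i$ is the only local maximum point of $u_i$.
\end{lem}

\begin{proof}
Put $\tau:=\ell_i/\ell_j$ and $v(y):=\ell_iu_j(z_i+\ell_iy)$. With the potentials evaluated at $z_i+\ell_iy$, system \eqref{sys} becomes
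\begin{align*}
\Delta w_i&=(m_i+\ell_i^2V_i+\beta v^2-a_iw_i^2)\,w_i,\\
\Delta v&=(\tau^2m_j+\ell_i^2V_j+\beta w_i^2-a_jv^2)\,v .
\end{align*}
For $y$ in a fixed ball, the hypothesis gives $|z_i+\ell_iy-z_j|/\ell_j\ge2\tau$. So $v\le C\tau e^{-\tau}$ on this ball, by \eqref{decay} for $w_j$ with $\theta=\frac12$. Hence $v$ and $\tau^2v$ are locally uniformly bounded, whatever the size of $\tau$.

It follows that $w_i$, $v$, $\Delta w_i$ and $\Delta v$ are locally uniformly bounded. By the interior gradient estimate, $w_i$ and $v$ are bounded in $C^1_{\rm loc}$. The first equation now bounds $\Delta w_i$ in $C^\alpha_{\rm loc}$, where $\alpha=\min\{p_i,\frac12\}$. By Schauder's estimate, $w_i$ is bounded in $C^{2,\alpha}_{\rm loc}$. Thus $w_i\to q$ in $C^2_{\rm loc}$.

At a local maximum point of $w_i$, equation \eqref{eqw} gives $a_iw_i^2\ge m_i$. By \eqref{decay}, all such points lie in a fixed ball. Since $\nabla q$ vanishes only at the origin, they converge to the origin. Also $a^*q(0)^2\ge a^*\int q^4=2$, so the Hessian
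\[
\nabla^2q(0)=\tfrac12\,q(0)\big(1-a^*q(0)^2\big)I
\]
is negative definite. Therefore $w_i$ is strictly concave on a fixed small ball about the origin, and has no critical point there other than $0$.
\end{proof}

\section{Mass Concentration: Case of $x_1\ne x_2$}

\subsection{A criterion for the exact rate}

A component has the one-component rate as soon as the other component is small enough near the bottom of its trap.

\begin{lem}\label{rate}
Suppose that $\sup_{B_r(x_i)}u_j^2=o(\eps_i^{p_i})$ for some fixed $r>0$. Then $\ell_i/\eps_i\to1/\lam_i$, and \eqref{sharp} holds.
\end{lem}

\begin{proof}
Write $p=p_i$ and $\eps=\eps_i$. For $s>0$ and $\zeta\in\R^2$, set
\[
F(s,\zeta):=\frac1{a^*s^2}+\int|\zeta+sy|^pq^2(y)\,dy .
\]
Since $q$ is radial and strictly decreasing, for $h\ne0$ we have
\[
2\int\big(|y+h|^p-|y|^p\big)q^2(y)\,dy=\int\big(|y+h|^p-|y|^p\big)\big(q^2(y)-q^2(y+h)\big)\,dy>0 .
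\]
So $F(s,\zeta)>F(s,0)$ for $\zeta\ne0$. Minimizing $F(s,0)$ in $s$ shows that $(1/\lam_i,0)$ is the only minimum point of $F$.

Let $\phi:=q_{\eps/\lam_i,\,x_i}$, so that $E_i(\phi)=\eps^p\min F$. Replacing $u_i$ by $\phi$ and keeping $u_j$ cannot lower the energy. Both $\phi$ and $u_j$ have unit mass, hence
\[
E_i(u_i)\le E_i(\phi)+\beta\int\phi^2u_j^2\le\eps^p\min F+\beta\sup_{B_r(x_i)}u_j^2+\beta\sup_{\R^2\setminus B_r(x_i)}\phi^2=\eps^p\big(\min F+o(1)\big).
\]
Put $s:=\ell_i/\eps$ and $\zeta:=(z_i-x_i)/\eps$. By \eqref{lower}, the pair $(s,\zeta)$ stays in a compact subset of $(0,\infty)\times\R^2$. By \eqref{split},
\[
\frac1{a^*s^2}+\int|\zeta+sy|^pw_i^2(y)\,dy\le\eps^{-p}E_i(u_i)\le\min F+o(1).
\]
Fatou's lemma shows that every limit point of $(s,\zeta)$ minimizes $F$. Hence $(s,\zeta)\to(1/\lam_i,0)$. Together with $w_i\to q$ in $H^1$, this gives \eqref{sharp}.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}

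Lemma \ref{profile} gives (iii) and $z_i\to x_i$. Thus $|z_1-z_2|\to\rho:=|x_1-x_2|>0$, and Lemma \ref{unique} gives the uniqueness of both maximum points.

Choose $\kappa\in(0,\rho)$ with $2\kappa\lam_1>\delta\rho$, which is possible because $\delta<2\lam_1$. Then choose $\theta<1$ and $r>0$ with $\theta(\rho-r)>\kappa$. By \eqref{decay},
\begin{equation}\label{tail}
\sup_{B_r(x_i)}u_j^2\le e^{-2\kappa/\ell_j}\qquad\text{for }\{i,j\}=\{1,2\}.
\end{equation}

(i) Apply \eqref{trial} with $\sigma=\eps_1$ and $y_i=x_i$, noting that $d_2\le\eps_1^{p_2+2}$. With \eqref{lower}, this gives
\[
c\,\ell_2^{p_2}\le e_a\le C(\eps_1^{p_1}+\eps_1^{p_2}).
\]
So $\ell_2$ is bounded by a positive power of $\eps_1$, and $e^{-2\kappa/\ell_2}=o(\eps_1^{p_1})$. By \eqref{tail}, Lemma \ref{rate} applies to $u_1$.

(ii) We now know that $\eps_1/\ell_1\to\lam_1$. If $\mathbf L<\infty$, the choice of $\kappa$ gives
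\[
e^{-2\kappa/\ell_1}=o\big(e^{-\delta\rho/\eps_1}\big)=o(\eps_2^{p_2}).
\]
By \eqref{tail}, Lemma \ref{rate} applies to $u_2$. \qed

\section{Mass Concentration: Case of $x_1=x_2$}

Here the only remaining task is to separate the peaks. Convergence in $H^1$ is not enough for this, since it says nothing about the values of the wider component on the small ball that carries the narrower one. We obtain a pointwise lower bound from the kernel \eqref{G}.

\begin{proof}[Proof of Theorem \ref{thm3}]
Lemma \ref{profile} gives \eqref{soft} and $z_i\to x_0$.

\emph{Step 1: Energy estimates.} The definitions of $\Lambda$ and $\sigma$ say that $e^{-\Lambda}=d_1$ and $d_1/\sigma^2=(\sigma\Lambda)^p$. Taking $y_1=x_0$ and $|y_2-x_0|=\sigma\Lambda$ in \eqref{trial}, we find $e_a\le C(\sigma\Lambda)^p$. Then \eqref{lower} gives, for $i=1,2$,
\begin{equation}\label{rough}
\ell_i\ge c\,\sigma,\qquad \ell_i+|z_i-x_0|\le C\sigma\Lambda,\qquad\text{and hence}\qquad |\ln\ell_i|\sim\Lambda .
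\end{equation}

\emph{Step 2: Separation of the peaks.} For each $a$, choose the indices so that $\ell_i\ge\ell_j$. By \eqref{decay}, the contribution of the trap to $\|W_iw_i\|_2$ is $O(\ell_i^2)$. The contribution of the coupling is
\[
\beta\ell_i^2\,\|u_j^2u_i\|_2\le\beta\ell_i^2\,\|u_j\|_\infty\|u_1u_2\|_2\le C\ell_i\,\frac{\ell_i}{\ell_j}\,\sqrt{e_a}\le C\ell_i\,\Lambda(\sigma\Lambda)^{p/2}=o(\ell_i),
\]
by \eqref{decay}, \eqref{sum} and \eqref{rough}. Thus $\|W_iw_i\|_2\le C\ell_i$.

For $m\le2$, restricting the integral in \eqref{G} to $\cosh t\le\sqrt2$ shows that $G_m(x)\ge ce^{-2|x|}$. Also $\int e^{-2|x|}w_i^3\ge c$, by Lemma \ref{profile}. Equation \eqref{eqw} therefore gives
\begin{equation}\label{below}
w_i(y)=a_i(G_{m_i}*w_i^3)(y)-\big(G_{m_i}*(W_iw_i)\big)(y)\ge c\,e^{-2|y|}-C\ell_i\qquad\text{for all }y\in\R^2 .
\end{equation}

On the other hand, $\int_{B_{\ell_j}(z_j)}u_j^2\ge c$ by Lemma \ref{profile}, while $\int u_1^2u_2^2\to0$. So the ball $B_{\ell_j}(z_j)$ contains a point $z_i+\ell_iy$ at which $u_i\le1$, that is, $w_i(y)\le\ell_i$. By \eqref{below}, $e^{-2|y|}\le C\ell_i$, and so $|y|\ge c\Lambda$ by \eqref{rough}. Since $\ell_i|y|\le|z_1-z_2|+\ell_j$, we conclude that
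\begin{equation}\label{far}
|z_1-z_2|\ge c\,\Lambda\max\{\ell_1,\ell_2\}.
\end{equation}

\emph{Step 3: Conclusion.} Estimates \eqref{rough} and \eqref{far} give \eqref{sep}, and Lemma \ref{unique} gives the uniqueness of both maximum points. They also give
\[
c\,\sigma\Lambda\le\Lambda\ell_i\le C|z_1-z_2|\le C\sigma\Lambda\qquad\text{for }i=1,2 .
\]
Finally, $e_a\ge c|z_1-z_2|^p$ by \eqref{lower}. This proves \eqref{rates}.
\end{proof}

\section{Appendix: The Constant $\delta$}

In \cite{GZZ}, the number $\mathbf L$ is defined with a constant $\delta>0$ for which the positive normalized minimizers $\bar u_i$ of $E_i$ satisfy
\[
\bar u_i(x)\le C(R)\,e^{-\delta|x-x_i|/\eps_i}\qquad\text{for all $R>0$ and }|x-x_i|\ge R .
\]
We check that this forces $\delta\le\lam_1$, so that Theorem \ref{thm2} covers every such constant. The check is not used in the proofs above.

Sections 3 and 4 remain valid for $\beta=0$, and then apply to $(\bar u_1,\bar u_2)$. Fix $k>1$. On $|y|\le2/\ell_1$ we have $m_1+W_1\le k$, so $(-\Delta+k)w_1\ge0$ there. The function $h(y):=e^{-k|y|}-e^{-2k/\ell_1}$ satisfies $(-\Delta+k)h\le0$ for $|y|\ge1/(k-1)$. Since $w_1\to q$ locally uniformly, the maximum principle gives $w_1\ge ch$ on $1/(k-1)\le|y|\le2/\ell_1$. Hence $\bar u_1\ge ce^{-k/\ell_1}$ on the circle $|x-z_1|=1$. As $z_1\to x_1$ and $\eps_1/\ell_1\to\lam_1$, we get $\delta\le k\lam_1$. Now let $k\searrow1$.

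\end{document}
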